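\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\trdeg}{\mathop{\rm trdeg}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\allowdisplaybreaks

\begin{flushleft}
\LARGE \bf Polynomial Degree Bounds for Invariants
\\ of Nilpotent and Solvable Lie Algebras
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Every real or complex nilpotent Lie algebra of dimension $n$ is shown to have a basis of
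invariants formed by Casimir operators of order at most $\frac4{27}(n+2)^3$.
These operators freely generate the center of the enveloping skew field.
The same bound holds for the field of invariants of an arbitrary unipotent linear group in
$n$ variables. The usual elimination of group parameters gives only an exponential bound.
The proof combines an estimate for intersections of orbits with curves,
the Chow forms of the orbits and the Kawamata--Viehweg vanishing theorem.

As a consequence, every complex solvable Lie algebra has a basis of invariants of the form
$R_0+\sum R_i\ln f_i$, where the $f_i$ are semi-invariants of degree $O(n^3)$ and the
$R_i$ are rational functions of degree $O(n^4)$. No condition is imposed on the nilradical.
\end{abstract}

\section{Introduction}

The Casimir operators of a semisimple Lie algebra are generated by elements whose degrees are
known in advance and are small in comparison with the dimension of the algebra.
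For nilpotent and solvable Lie algebras, invariants have mostly been found one family at a time.
Boyko, Patera and Popovych \cite{BPP2006,BPP2007} turned the method of moving frames \cite{FO}
into an algebraic algorithm for this purpose. They applied it to several series of algebras of
arbitrary dimension and stressed that a well chosen basis and normalization lead to much
simpler formulas. The invariants obtained for these series are built from polynomials whose
degrees do not exceed the dimension. Tables for low dimensions continue to appear \cite{BL}.
It is natural to ask whether invariants of moderate degree exist for \emph{all} such algebras.

The qualitative theory is classical. The field of invariants of a nilpotent Lie algebra,
and of any unipotent linear group, is purely transcendental and has a triangular system of
polynomial generators \cite{Dixmier,Miyata,Pukanszky}. There are also general algorithms
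for rational invariants \cite{HK,Kemper}. The degree bounds which can be read off from these
constructions are exponential. Each eliminated parameter is substituted into the remaining
equations, and the degree can double at every step. The algebra of all Casimir operators
need not even be finitely generated \cite{Dixmier,Nagata}, so a general bound has to concern
bases of invariants rather than generators of this algebra.

Good bounds are known under additional assumptions. If the algebra of semi-invariants is a
polynomial algebra, the sum of the degrees of its generators is at most the dimension.
This is due to Ooms and Van den Bergh \cite{OV}; see also \cite{JS,Ooms}.
For generators of invariants of a fixed reductive group there are polynomial bounds
\cite{Derksen}, while for varying reductive groups exponential degrees are unavoidable \cite{DM}.
We know of no earlier subexponential bound for bases of invariants of arbitrary nilpotent
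Lie algebras or unipotent groups.

The purpose of this paper is to prove a cubic bound in this generality and to deduce from it
a uniform description of the invariants of solvable Lie algebras.
No parameters are eliminated in the proof. The starting point is that an orbit of dimension $r$
of a unipotent group, although its degree may be very large, meets a curve of degree $d$
not lying in it in at most $(r+1)d$ points. We convert this into positivity of a divisor on
the space of orbits. A vanishing theorem then produces differential forms on that space,
and their pull-backs give invariants of small degree.

Several ingredients are borrowed. Parametrization of orbits by their Chow forms is classical
\cite{PV}. Lemma~\ref{LemmaUpper} is a geometric case of Zhang's inequality on successive
minima \cite{Zhang}. The passage from intersections with curves to sections of adjoint line
bundles is Demailly's method of Seshadri constants \cite{Demailly}, and related
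estimates for ideal sheaves can be found in \cite{CEL}.

The material is arranged as follows. Section~\ref{SecPrelim} collects notation and the results
to be quoted. The theorems are stated in Section~\ref{SecResults} and illustrated in
Section~\ref{SecExamples}. Intersections of orbits with curves are estimated in
Section~\ref{SecCurves}, and the divisor on the space of orbits is studied in
Section~\ref{SecChow}. The proofs for nilpotent and for solvable algebras are completed in
Sections~\ref{SecNilpotent} and~\ref{SecSolvable}, respectively.

\section{Preliminaries}\label{SecPrelim}

Let $\FF$ be $\mathbb R$ or $\CC$, and let $V$ be a vector space over $\FF$ with linear
coordinates $x_1,\dots,x_n$. A Lie algebra $\uu$ of linear vector fields on $V$ is called
\emph{strictly triangular} if
\[
Xx_j\in\langle x_1,\dots,x_{j-1}\rangle\quad\mbox{for all } X\in\uu,\quad j=1,\dots,n.
\]
By Engel's theorem, any Lie algebra of nilpotent operators takes this form in a suitable basis.
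An \emph{invariant} is a function annihilated by $\uu$. The algebra of polynomial invariants and
the field of rational invariants are denoted by $\FF[V]^\uu$ and $\FF(V)^\uu$.
Let $r$ be the rank of the system $\uu$ at a generic point, and put $m=n-r$.
Functionally independent invariants number at most $m$.

The group $U=\exp\uu$ is a unipotent algebraic group, and $r$ is the dimension of its generic
orbits. We use three standard properties of $U$. Its closed subgroups are connected,
it has no nontrivial characters, and it fixes a nonzero vector in every nonzero
finite-dimensional rational module.

For a Lie algebra $\g$ of dimension $n$ we take $V=\g^*$, so that $\FF[V]=S(\g)$,
and let $\g$ act by the derivations ${\rm ad}_v$. As in \cite{BPP2007}, the dimension of generic
coadjoint orbits is denoted by $\rank{\rm Ad}^*_G$, and $N_\g=n-\rank{\rm Ad}^*_G$.
A \emph{functional basis} of invariants consists of $N_\g$ functionally independent,
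locally defined invariants. A \emph{semi-invariant} is a common eigenvector of $\g$ in $S(\g)$.
If $\g$ is nilpotent, the symmetrization $\Sym$ is an algebra isomorphism of $S(\g)^\g$ onto
the center of the enveloping algebra, and the field of fractions of this center is the center of
the enveloping skew field \cite[Sections 4.7, 4.8]{Dixmier}.

Besides resolution of singularities, four results on complex varieties will be quoted.

\medskip

1. {\it Rosenlicht's theorem} \cite{PV}. There are a dense open $U$-stable set
$V^\circ\subset V$ and a smooth surjective morphism $\pi\colon V^\circ\to Y^\circ$ onto a smooth
variety of dimension $m$ whose fibres are the orbits, with $\CC(Y^\circ)=\CC(V)^\uu$.

\medskip

2. {\it Chow forms} \cite[Chapter 3]{GKZ}. Let $Z\subset\PP^n$ be irreducible of dimension $r<n$.
The tuples $u=(u_0,\dots,u_r)$ of linear forms having a common zero on $Z$ form an irreducible
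hypersurface in $(\PP^{n*})^{r+1}$. For a general tuple of this hypersurface the common zero on $Z$
is unique. The equation of the hypersurface is the Chow form of $Z$. In an algebraic family,
the Chow form of the generic member specializes to the Chow forms of the members over a
dense open subset of the base.

\medskip

3. {\it Siu's inequality} \cite[Theorem 2.2.15]{Laz}. Let $A$ and $B$ be nef divisors on an
irreducible projective variety of dimension $k$. If $A^k>k\,A^{k-1}\cdot B$, then $A-B$ is big.

\medskip

4. {\it The Kawamata--Viehweg theorem} \cite[Section 9.1]{Laz}. Let $\Delta$ be a nef and big
$\mathbb Q$-divisor on a smooth projective variety $Y$, with fractional part supported on a simple
normal crossing divisor. Then $H^i(Y,K_Y+\lceil\Delta\rceil)=0$ for $i>0$.

\section{The degree bounds}\label{SecResults}

We put
\[
D(m,r)=(m+1)(r+1)^2-m,\qquad D_n=\frac4{27}(n+2)^3.
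\]
The function $D(m,r)$ is nondecreasing in both arguments. The inequality of arithmetic and
geometric means gives $D(m,r)\leqslant D_{m+r}$.

\begin{theorem}\label{ThmUnipotent}
Let $\uu$ be a strictly triangular Lie algebra of linear vector fields on $V$.
There are algebraically independent homogeneous polynomial invariants $F_1,\dots,F_m$ such that
\[
\FF(V)^\uu=\FF(F_1,\dots,F_m),\qquad \deg F_l\leqslant D(m,r)\leqslant D_n .
\]
They can be chosen in the form $F_l=P_l\,x_{j_l}+Q_l$, where $j_1<\dots<j_m$,
the polynomials $P_l\ne0$ and $Q_l$ depend only on $x_1,\dots,x_{j_l-1}$, and $P_l$ is an invariant.
\end{theorem}

Let $\g$ be nilpotent. Applying Theorem~\ref{ThmUnipotent} to $\uu={\rm ad}\,\g$ and taking the
operators $\Sym F_l$, we obtain the following statement.

\begin{theorem}\label{ThmNilpotent}
A real or complex nilpotent Lie algebra $\g$ of dimension $n$ has $N_\g$ algebraically independent
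Casimir operators of order at most
\[
(N_\g+1)(\rank{\rm Ad}^*_G+1)^2-N_\g\leqslant\frac4{27}(n+2)^3
\]
such that every Casimir operator, and every central element of the enveloping skew field,
is a rational function of them.
\end{theorem}

By the degree of a rational function we mean the larger of the degrees of its coprime
numerator and denominator.

\begin{theorem}\label{ThmSolvable}
Let $\g$ be a complex solvable Lie algebra of dimension $n$. There are semi-invariants
$f_1,\dots,f_p$, $p\leqslant n$, of degree at most $D_n$ such that $\g$ has a functional basis of
invariants each member of which has the form
\[
R_0+R_1\ln f_1+\dots+R_p\ln f_p .
\]
Here $R_0,\dots,R_p$ are rational functions of degree at most $2nD_n$, and $R_1,\dots,R_p$ are
themselves invariants.
\end{theorem}

\begin{note}
For a real solvable algebra, a basis can be selected from the real and imaginary parts of the
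invariants of its complexification. This accounts for the logarithms and arctangents that
occur in \cite{BPP2007}. For instance, the invariant $e_1\exp(-\lambda e_2/e_1)$ found there is
the exponential of $\ln e_1-\lambda e_2/e_1$.
\end{note}

\section{Illustrative examples}\label{SecExamples}

Each algebra below is a semidirect product of an Abelian algebra with basis $\{d_k\}$ and an Abelian
ideal. The $d_k$ act on the ideal by generically independent vector fields, so the invariants depend
only on the coordinates of the ideal. Basis elements and coordinates are denoted by the same letters.

\medskip

1. {\it Normalization can give exponential degrees.}
Consider the nilpotent algebra of dimension $3s+1$ with the nonzero commutation relations
\[
[d_k,x_k]=[d_k,y_k]=h,\quad k=1,\dots,s,\qquad [d_k,x_{k+1}]=y_k,\quad k=1,\dots,s-1 .
\]
On the hyperplane $h=1$, with the convention $\theta_0=y_0=0$, the lifted invariants are
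\[
x_k+\theta_k+\theta_{k-1}y_{k-1}+\tfrac12\theta_{k-1}^2,\qquad y_k+\theta_k .
\]
The order $h,x_1,y_1,x_2,y_2,\dots$ is triangular. The standard procedure normalizes a coordinate
as soon as this is possible, and so it sets the first group of lifted invariants to zero.
Then $\theta_k$ has degree $2^{k-1}$, and so has the resulting invariant $y_k+\theta_k$ for $k\geqslant2$.
Nevertheless there is the basis
\[
h,\qquad x_1-y_1,\qquad 2h(x_k-y_k)-y_{k-1}^2,\quad k=2,\dots,s .
\]
Here a better normalization is visible at once. Theorem~\ref{ThmNilpotent} guarantees that a basis
of small degree exists whether or not such a normalization can be seen.

\medskip

2. {\it The degree has to grow with the dimension.}
Take the nilpotent algebra of dimension $n=2s+2$ with basis $d_1,\dots,d_s$, $x_0,\dots,x_{s+1}$ and
relations $[d_k,x_j]=x_{j-k}$ for $j\geqslant k$. The element $d_k$ multiplies the series
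$x(t)=\sum x_jt^j$ by $t^k$ modulo $t^{s+2}$. Hence $x_0$ and
\[
F=x_0^{s+1}\cdot\bigl(\mbox{the coefficient of $t^{s+1}$ in }\ln(x(t)/x_0)\bigr)
\]
are polynomial invariants, and all polynomial invariants lie in $\FF[x_0,x_0^{-1},F]$.
Since $F$ is a nonzero multiple of $x_1^{s+1}$ modulo $x_0$, they lie in $\FF[x_0,F]$.
Every basis of Casimir operators therefore contains an operator of order at least $n/2$.

\medskip

3. {\it Logarithms are needed in the solvable case.}
For the algebra of dimension $2s-1$ with relations
\[
[d_k,x_k]=2x_k,\qquad [d_k,x_{k+1}]=-x_{k+1},\qquad k=1,\dots,s-1,
\]
the field of invariants is generated by $\prod_kx_k^{2^{k-1}}$. Thus every nonconstant rational
invariant has degree at least $2^s-1$. The equivalent invariant $\sum_k2^{k-1}\ln x_k$ has the form
given in Theorem~\ref{ThmSolvable}.

\section{Intersections of orbits with curves}\label{SecCurves}

In this section and the next one $\FF=\CC$, and $V$ is regarded as the complement of a hyperplane
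in $\PP^n$. Let $V_j$ be the quotient of $V$ with coordinates $x_1,\dots,x_j$.
For an orbit $O\subset V$, let $O_j$ be its image in $V_j$.

The stabilizer of a point of $O_{j-1}$ is connected and acts by translations on the line in $V_j$
over this point. There are therefore two possibilities. Either $O_j$ is the whole preimage of
$O_{j-1}$, or $O_j\to O_{j-1}$ is a bijective map of homogeneous spaces and hence an isomorphism.
In the second case $O_j$ is the graph $x_j=F$ of a regular function $F$ on $O_{j-1}$.
By induction, all the $O_j$ are closed. The degree of $F$ may be large, but its differential is always simple.

\begin{lemma}\label{LemmaDifferential}
Suppose that $O_j$ is the graph of $F$, and let $s=\dim O_j$. Then on $O_{j-1}$
\[
dF=\sum_{i<j}A_i\,dx_i,
\]
where the $A_i$ are polynomials in $x_1,\dots,x_{j-1}$ of degree at most $s$.
\end{lemma}

\begin{proof}
For $s=0$ there is nothing to prove. Let $s>0$, and consider the minors
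\[
\mu=\det(X_ax_{i_b})_{a,b=1}^s,\qquad X_1,\dots,X_s\in\uu,\quad i_1,\dots,i_s<j .
\]
Their restrictions to $O_{j-1}$ span a finite-dimensional $U$-stable space of functions.
This space is nonzero because $\dim O_{j-1}=s$. It contains a nonzero fixed vector, which is
a constant since $O_{j-1}$ is an orbit. So some linear combination of the minors, with constant
coefficients, equals $1$ on $O_{j-1}$.

Let $\xi$ be a tangent vector to $O_j$. The $s+1$ vectors $X_1,\dots,X_s,\xi$ are linearly dependent.
Hence the matrix of the values of $dx_{i_1},\dots,dx_{i_s},dx_j$ on them has zero determinant.
Expanding it along the row of $\xi$, we get an identity $\mu\,dx_j=\sum_bB_b\,dx_{i_b}$ on $O_j$.
Each $B_b$ is an $s\times s$ determinant whose entries are linear forms in $x_1,\dots,x_{j-1}$.
The linear combination of these identities chosen above gives the required formula.
\end{proof}

Let $\gamma\colon C\to\PP^n$ be a morphism from a smooth connected projective curve, and put
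$C^\circ=\gamma^{-1}(V)$. Assume that $C^\circ$ is nonempty and $\gamma(C^\circ)\not\subset O$.
With $I(O)$ the ideal of $O$, set
\[
i(\gamma,O)=\sum_{c\in C^\circ}\ \min_{f\in I(O)}\ord_c(f\circ\gamma),\qquad
\deg\gamma=\deg\gamma^*\mathcal O(1).
\]

\begin{lemma}\label{LemmaSecant}
For every orbit $O$ and every such $\gamma$ we have $i(\gamma,O)\leqslant(\dim O+1)\deg\gamma$.
\end{lemma}

\begin{proof}
Let $j$ be the least index for which the image of $C^\circ$ in $V_j$ is not contained in $O_j$.
The image in $V_{j-1}$ lies in $O_{j-1}$, so $O_j$ must be the graph of a function $F$.
Extend $F$ to a polynomial on $V_{j-1}$. Then $x_j-F\in I(O)$, and $f=(x_j-F)\circ\gamma$ is a
nonzero regular function on $C^\circ$. Thus $i(\gamma,O)$ is at most the number of zeros of $f$ on $C$,
which equals the number of its poles.

For $c\in C\setminus C^\circ$, let $\nu_c\geqslant1$ be the largest pole order at $c$ of the functions
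$x_i\circ\gamma$. Then $\sum_c\nu_c=\deg\gamma$. By Lemma~\ref{LemmaDifferential}, the form
$d(F\circ\gamma)$ has a pole of order at most $(s+1)\nu_c+1$ at $c$, where $s=\dim O_j\leqslant\dim O$.
Hence $F\circ\gamma$ and $f$ have poles of order at most $(s+1)\nu_c$. It remains to sum over $c$.
\end{proof}

\section{The Chow divisor on the space of orbits}\label{SecChow}

Assume that $m\geqslant1$. Let $O_x$ be the orbit of $x$, and $\overline O_x$ its closure in $\PP^n$.
Take the Chow form of $\overline O_x$ for the generic point $x$ of $V$, and normalize it as
\[
\Phi(x;u)=\sum_\alpha\Phi_\alpha(x)\,u^\alpha ,
\]
where the nonzero polynomials $\Phi_\alpha\in\CC[V]$ have no common factor.
This determines $\Phi$ up to a constant multiplier. Since $O_{gx}=O_x$ and $U$ has no nontrivial
characters, all the $\Phi_\alpha$ are invariants. Put $\delta=\max_\alpha\deg\Phi_\alpha$.

Let $\pi\colon V^\circ\to Y^\circ$ be as in Rosenlicht's theorem. Shrinking $Y^\circ$, we may assume that
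for all $x\in V^\circ$ the variety $\overline O_x$ has the same degree $e$ and has $\Phi(x;\cdot)$ as its
Chow form. The orbit over $y\in Y^\circ$ is also denoted by $O_y$. The $\Phi_\alpha$ are regular
functions on $Y^\circ$ without common zeros.

By resolution of singularities, there is a smooth projective variety $Y\supset Y^\circ$ such that
$Y\setminus Y^\circ$ is contained in a simple normal crossing divisor and the $\Phi_\alpha$ define a
morphism from $Y$ to a projective space. We shrink $Y^\circ$ once more so that it is the complement of
this divisor. Define
\[
\Delta_0=-\min_\alpha\mathop{\rm div}\Phi_\alpha ,
\]
the minimum being taken coefficientwise. Near each point of $Y$, the divisor $\Delta_0$ is the divisor of
$1/\Phi_\beta$, where $\beta$ is such that all the ratios $\Phi_\alpha/\Phi_\beta$ are regular.
So $\Delta_0$ is the pull-back of the hyperplane class and is nef. Its support lies in $Y\setminus Y^\circ$.

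The rational map $\pi\colon\PP^n\dashrightarrow Y$ is defined at the generic point of every prime divisor
$E\subset\PP^n$, and $\ord_E\pi^*\Delta_0=-\min_\alpha\ord_E\Phi_\alpha$. Thus
\begin{gather}\label{EqPullBack}
\ord_E\pi^*\Delta_0=\begin{cases}0&\mbox{if $E$ meets $V$},\\
\delta&\mbox{if $E$ is the hyperplane at infinity}.\end{cases}
\end{gather}

Let $T$ be a smooth connected projective curve, and let $\varphi\colon T\to Y$ be a morphism whose image
meets $Y^\circ$. The fibre product $T\times_YV^\circ$ is irreducible, being smooth over an open subset of
$T$ with irreducible fibres. Denote its closure in $T\times\PP^n$ by $\mathcal X_\varphi$.
This variety has dimension $r+1$, and its fibre over a general $t\in T$ is $\overline O_{\varphi(t)}$.
Let $H$ denote the class of a hyperplane of $\PP^n$ on it. We recall the proof of the usual formula for
the degree of a family of Chow forms.

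\begin{lemma}\label{LemmaHeight}
$\deg\varphi^*\Delta_0=H^{r+1}\cdot\mathcal X_\varphi$.
\end{lemma}

\begin{proof}
The variety
\[
\{(t,x,u)\in\mathcal X_\varphi\times(\PP^{n*})^{r+1}\mid u_0(x)=\dots=u_r(x)=0\}
\]
is irreducible. It maps birationally onto a prime divisor $Z\subset T\times(\PP^{n*})^{r+1}$,
which dominates $T$. On $T$, the coefficients $\Phi_\alpha$ give sections of $\varphi^*\mathcal O(\Delta_0)$
without common zeros. The divisor $\sum\Phi_\alpha u^\alpha=0$ therefore contains no fibre over $T$.
It agrees with $Z$ over general points of $T$, and so it equals $Z$.
The intersection number of $Z$ with $T\times\{u\}$ is thus $\deg\varphi^*\Delta_0$.
By the projection formula it is also $H^{r+1}\cdot\mathcal X_\varphi$.
\end{proof}

The next two lemmas bound $\Delta_0$ from above and from below. The degree $e$, over which we have no
useful control, enters both of them in the same way and will cancel.

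\begin{lemma}\label{LemmaUpper}
$\delta\leqslant(r+1)e$.
\end{lemma}

\begin{proof}
Let $x(t)=a+tb$ be a general line in $V$, and let $\varphi\colon\PP^1\to Y$ extend $\pi(x(t))$.
The polynomials $\Phi_\alpha(x(t))$ have no common zero, and their largest degree is $\delta$.
By Lemma~\ref{LemmaHeight}, $H^{r+1}=\delta$ on $\mathcal X_\varphi$.
Let $B$ be the class of a fibre of $\mathcal X_\varphi\to\PP^1$. Then $H^r\cdot B=e$, and both $H$ and $B$
are nef.

Suppose that $\delta>(r+1)e$. By Siu's inequality $H-B$ is big, so a multiple of it is the sum of an
ample divisor and an effective divisor. The curves $t\mapsto(t,g\,x(t))$, $g\in U$, cover a dense subset of
$\mathcal X_\varphi$. One of them is not contained in the effective divisor, and $H-B$ has positive degree
on it. But $g$ is linear, so both $H$ and $B$ have degree $1$ on each of these curves.
This is a contradiction.
\end{proof}

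\begin{lemma}\label{LemmaLower}
For every point $z\in Y^\circ$ and every irreducible curve $\Gamma\subset Y$ through $z$,
\[
\Delta_0\cdot\Gamma\geqslant\frac e{r+1}\mult_z\Gamma .
\]
\end{lemma}

\begin{proof}
Let $\varphi\colon T\to Y$ be the normalization of $\Gamma$. Let $t_1,\dots,t_k$ be the points over $z$, and
let $\mu_i$ be the order at $t_i$ of the pull-back of the maximal ideal $\mathfrak m_z$.
Then $\sum\mu_i=\mult_z\Gamma$.

Choose $r$ general hyperplanes in $\PP^n$. They meet $\overline O_z$ transversally in $e$ points, all of
which belong to $O_z$. On $\mathcal X_\varphi$ they cut out an effective one-dimensional cycle $\mathcal C$,
and $H\cdot\mathcal C=\Delta_0\cdot\Gamma$ by Lemma~\ref{LemmaHeight}.

Let $x$ be one of the $e$ points. Near $(t_i,x)$ the variety $\mathcal X_\varphi$ coincides with
$T\times_YV^\circ$, which is smooth over $T$. By transversality, $\mathcal C$ is there a smooth curve,
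\'etale over $T$. Since $\pi$ is smooth, the ideal of $O_z$ at $x$ is generated by $\pi^*\mathfrak m_z$.
Its order along $\mathcal C$ at $(t_i,x)$ is therefore $\mu_i$.

Let $\gamma_1,\gamma_2,\dots$ be the maps to $\PP^n$ from the normalizations of those components of
$\mathcal C$ which contain at least one of the points $(t_i,x)$. These components dominate $T$,
so each $\gamma_l$ meets $V$ and does not map into $\overline O_z$.
Lemma~\ref{LemmaSecant} now gives
\[
e\sum_i\mu_i\leqslant\sum_li(\gamma_l,O_z)\leqslant(r+1)\sum_l\deg\gamma_l\leqslant(r+1)\,H\cdot\mathcal C .
\]
In the last step we used that $H$ is nef.
\end{proof}

\section{Unipotent groups and nilpotent Lie algebras}\label{SecNilpotent}

We keep the notation of Section~\ref{SecChow}. Choose a rational number $\tau$ and define a
$\mathbb Q$-divisor $\Delta$ by
\begin{gather}\label{EqTau}
0<\tau-(m+1)(r+1)<\frac1{r+1},\qquad \Delta=\frac\tau e\,\Delta_0 .
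\end{gather}
Sections of $K_Y+\lceil\Delta\rceil$ are the rational $m$-forms $\omega$ on $Y$ with
$\mathop{\rm div}\omega+\lceil\Delta\rceil\geqslant0$.

\begin{lemma}\label{LemmaForms}
There are nonzero sections $\omega_0,\dots,\omega_m$ of $K_Y+\lceil\Delta\rceil$ such that the functions
$\omega_1/\omega_0,\dots,\omega_m/\omega_0$ are algebraically independent.
\end{lemma}

\begin{proof}
Fix $z\in Y^\circ$. Let $\sigma\colon Y'\to Y$ be the blow-up of $z$, with exceptional divisor $E$.
(If $m=1$, then $Y'=Y$ and $E=z$.) Put $M=\Delta_0/e$ and
\[
M'=\sigma^*M-\frac1{r+1}E .
\]
By Lemma~\ref{LemmaLower}, $M'$ has nonnegative degree on the strict transforms of curves through $z$.
It has nonnegative degree on all other curves because $M$ is nef and $-E$ is ample on $E$.
So $M'$ is nef. In particular $0\leqslant(M')^m=M^m-(r+1)^{-m}$, and hence $M$ is big. It follows that
\[
\Delta'=\sigma^*\Delta-(m+1)E=(m+1)(r+1)M'+\bigl(\tau-(m+1)(r+1)\bigr)\sigma^*M
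\]
is nef and big. Its fractional part has simple normal crossing support, since $z$ does not belong to the
support of $\Delta$. As $K_{Y'}=\sigma^*K_Y+(m-1)E$, we have
\[
K_{Y'}+\lceil\Delta'\rceil=\sigma^*(K_Y+\lceil\Delta\rceil)-2E .
\]
The Kawamata--Viehweg theorem shows that $H^1$ of this divisor vanishes. Together with
$\sigma_*\mathcal O(-2E)=\mathfrak m_z^2$, this gives
$H^1(Y,\mathcal O(K_Y+\lceil\Delta\rceil)\otimes\mathfrak m_z^2)=0$.
So global sections of $K_Y+\lceil\Delta\rceil$ take arbitrary values modulo $\mathfrak m_z^2$.
Choose $\omega_0$ not vanishing at $z$, and choose the other $\omega_i$ so that the ratios
$\omega_i/\omega_0$ are local coordinates at $z$.
\end{proof}

\begin{lemma}\label{LemmaPullBack}
If $\omega$ is a nonzero section of $K_Y+\lceil\Delta\rceil$, then $\pi^*\omega$ is a nonzero $m$-form
on $V$ whose coefficients are polynomials of degree at most $D(m,r)$.
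\end{lemma}

\begin{proof}
The form $\pi^*\omega$ is nonzero because $\pi$ is dominant.
Let $E\subset\PP^n$ be a prime divisor, and let $w$ be its local equation at the generic point.
The logarithmic $1$-forms along $E$ are generated by $dw/w$ and the regular $1$-forms.
They include $df/f$ for every nonzero rational function $f$. The logarithmic $m$-forms are generated by
their exterior products. For a nonzero rational $m$-form $\eta$, let $\lambda_E(\eta)$ be the largest
integer $k$ such that $w^{-k}\eta$ is logarithmic. If $\lambda_E(\eta)\geqslant1$, then $\eta$ is regular
along $E$.

Near the image in $Y$ of the generic point of $E$, choose \'etale coordinates $y_1,\dots,y_m$ in which
$\Delta=\sum a_i\{y_i=0\}$. Some of the $a_i$ may be zero. Then
\[
\omega=f\,\prod_iy_i^{\,1-\lceil a_i\rceil}\ \frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_m}{y_m}
\]
with $f$ regular. Put $b_i=\ord_E\pi^*y_i\geqslant0$. Since $1-\lceil a_i\rceil>-a_i$, we get
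\begin{gather}\label{EqLog}
\lambda_E(\pi^*\omega)\geqslant\sum_i(1-\lceil a_i\rceil)\,b_i\geqslant-\sum_ia_ib_i=-\ord_E\pi^*\Delta ,
\end{gather}
and the second inequality is strict unless all the $b_i$ vanish.

Suppose that $E$ meets $V$. The right-hand side of \eqref{EqLog} is zero by \eqref{EqPullBack}.
If some $b_i$ is positive, then $\lambda_E(\pi^*\omega)\geqslant1$. If all the $b_i$ vanish, the displayed
expression for $\omega$ is regular at the point under consideration.
In both cases $\pi^*\omega$ is regular along $E$. So its coefficients are polynomials.
Let $d$ be the largest of their degrees.

Now let $E$ be the hyperplane at infinity, with $w=1/x_1$. The forms $w\,dx_1,\dots,w\,dx_n$ are a basis of
the logarithmic $1$-forms, and therefore $\lambda_E(\pi^*\omega)=-(d+m)$.
From \eqref{EqLog}, \eqref{EqPullBack}, Lemma~\ref{LemmaUpper} and \eqref{EqTau} we obtain
\[
d+m\leqslant\frac{\tau\delta}e\leqslant\tau(r+1)<(m+1)(r+1)^2+1 .
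\]
Since $d$ is an integer, $d\leqslant D(m,r)$.
\end{proof}

\begin{lemma}\label{LemmaIndependent}
For $\FF=\mathbb R$ or $\CC$, the polynomial invariants of degree at most $D(m,r)$ generate a field of
transcendence degree $m$.
\end{lemma}

\begin{proof}
The invariants of a given degree are the solutions of a system of linear equations.
We may therefore assume that $\FF=\CC$, and also that $m\geqslant1$.
Take $\omega_0,\dots,\omega_m$ from Lemma~\ref{LemmaForms}. Write $\pi^*\omega_0=f_0\eta$, where $f_0$ is the
greatest common divisor of the coefficients. The form $\pi^*\omega_0$ is $U$-invariant, so $U$ preserves
$f_0$ up to a character. Hence $f_0$ is an invariant.

Put $f_i=f_0\cdot\pi^*(\omega_i/\omega_0)$. This is a rational invariant, and $f_i\eta=\pi^*\omega_i$.
By Lemma~\ref{LemmaPullBack}, the form $f_i\eta$ has polynomial coefficients of degree at most $D(m,r)$.
The coefficients of $\eta$ have no common factor, so $f_i$ is a polynomial of degree at most $D(m,r)$.
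The $m$ ratios $f_i/f_0$ are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmUnipotent}]
Let $r_j$ be the rank of $\uu$ on $V_j$. Put $m_j=j-r_j$ and $K_j=\FF(x_1,\dots,x_j)$.
In passing from $j-1$ to $j$, one of the numbers $r_j$, $m_j$ increases by one and the other does not
change. We construct $F_1,\dots,F_{m_j}$ generating $K_j^\uu$ by induction on $j$.

Suppose that $r_j=r_{j-1}+1$. Then $\p/\p x_j$ belongs to the $K_j$-span of the vector fields of $\uu$
on $V_j$. Hence $K_j^\uu=K_{j-1}^\uu$.

Suppose that $m_j=m_{j-1}+1$. Apply Lemma~\ref{LemmaIndependent} to $V_j$. The field $K_{j-1}^\uu$ has
transcendence degree $m_{j-1}$, so there is a polynomial invariant $f$ on $V_j$ which involves $x_j$ and has
degree at most $D(m_j,r_j)\leqslant D(m,r)$. Passing to a homogeneous component, we may take $f$ homogeneous.
On $V_j$ the derivation $\p/\p x_j$ commutes with $\uu$. If $f$ has degree $k$ in $x_j$, then
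\[
F_{m_j}=\frac{\p^{k-1}f}{\p x_j^{k-1}}=Px_j+Q
\]
is an invariant, and $P=\p F_{m_j}/\p x_j$ is a nonzero invariant as well.
We have $K_j=K_{j-1}(F_{m_j})$, with $F_{m_j}$ transcendental over $K_{j-1}$.

Write an element of $K_j^\uu$ as a quotient of coprime polynomials in $F_{m_j}$ over $K_{j-1}$ with monic
denominator. This expression is unique, so all its coefficients are invariants.
Thus $K_j^\uu=K_{j-1}^\uu(F_{m_j})$, which completes the induction.
\end{proof}

As explained in Section~\ref{SecResults}, Theorem~\ref{ThmNilpotent} follows.

\section{Solvable Lie algebras}\label{SecSolvable}

Let $\g$ be a complex solvable Lie algebra of dimension $n$, and let $\mathfrak h={\rm ad}\,\g$ act on
$S(\g)$ by derivations. By Lie's theorem we may assume that $\mathfrak h$ is triangular.
Then $\uu=[\mathfrak h,\mathfrak h]$ is strictly triangular, and so is the nilpotent part $X_{\rm nil}$
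in the Jordan decomposition of each $X\in\mathfrak h$. Put $A=S(\g)^\uu$, and let $L$ be its field of
fractions. By Theorem~\ref{ThmUnipotent}, $L$ is the field of all rational invariants of $\uu$, and
$\trdeg L=n-\rank\uu$.

The algebra $\mathfrak h$ acts on $A$ by commuting operators. On each homogeneous component of $S(\g)$,
the derivation $X_{\rm nil}$ is a polynomial in $X$. Hence the $X_{\rm nil}$ preserve $A$ and commute on it
with one another and with $\mathfrak h$. The algebra $A$ is spanned by generalized weight vectors, and on
such a vector $f$ of weight $\lambda$ we have $Xf=\lambda(X)f+X_{\rm nil}f$.

Among the $X_{\rm nil}$, choose a maximal family $N_1,\dots,N_q$ that is linearly independent over $L$
as a family of derivations of $L$. Let $L_0\subset L$ be their common field of constants.
It is annihilated by all the $X_{\rm nil}$.

\begin{lemma}\label{LemmaSlices}
The following statements hold.
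\begin{enumerate}
\item[\rm 1)] The field $L_0$ has a transcendence basis $f_1,\dots,f_p$ formed by semi-invariants of degree
at most $D_n$, and $p+q=\trdeg L$.
\item[\rm 2)] There are $s_i=h_i/g_i\in L$, $i=1,\dots,q$, with $N_js_i=\delta_{ij}$ and
$\deg h_i,\deg g_i\leqslant D_n$. For every $X\in\mathfrak h$, the function $Xs_i=(X_{\rm nil}h_i)/g_i$ is an
invariant of $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a subset of $\{N_1,\dots,N_q\}$, and let $L^\Sigma$ be its field of constants in $L$.
The Lie algebra generated by $\uu$ and $\Sigma$ is strictly triangular. By Theorem~\ref{ThmUnipotent},
$L^\Sigma$ is generated by the elements of $A$ of degree at most $D_n$ that are annihilated by $\Sigma$.
These elements form an $\mathfrak h$-stable space, so the generators can be chosen to be generalized
weight vectors.

Taking the kernel of a locally nilpotent derivation lowers the transcendence degree by at most one.
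The derivations in $\Sigma$ commute on $A$, so $\trdeg L^\Sigma\geqslant\trdeg L-|\Sigma|$.
Their independence gives the opposite inequality. A generalized weight vector in $L_0$ is a
semi-invariant. This proves the first statement.

Take $\Sigma=\{N_j\mid j\ne i\}$. Then $L^\Sigma\ne L_0$, so one of the chosen generators of $L^\Sigma$ is not
annihilated by $N_i$. Applying a suitable power of $N_i$ to it, we obtain a generalized weight vector $h_i$
of degree at most $D_n$ such that
\[
g_i=N_ih_i\ne0,\qquad N_ig_i=0,\qquad N_jh_i=0\quad\mbox{for } j\ne i .
\]
Thus $g_i\in L_0$ is a semi-invariant of the same weight as $h_i$. It follows that $N_js_i=\delta_{ij}$ and
$Xs_i=(X_{\rm nil}h_i)/g_i$. Finally, $N_jX_{\rm nil}h_i=\delta_{ij}X_{\rm nil}g_i=0$ for all $j$.
So $X_{\rm nil}h_i$ is either zero or a semi-invariant of the same weight as $g_i$, and the ratio is an
invariant.
\end{proof}

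\begin{proof}[Proof of Theorem~\ref{ThmSolvable}]
Put
\[
(\xi_1,\dots,\xi_{p+q})=(\ln f_1,\dots,\ln f_p,s_1,\dots,s_q).
\]
The forms $d\xi_k$ are linearly independent over $\CC(\g^*)$ and annihilate $\uu$. Their number is
$n-\rank\uu$, so they are a basis of the rational $1$-forms annihilating $\uu$.

Let $X_1,X_2,\dots$ be a basis of $\mathfrak h$, and consider the matrix $C=(X_a\xi_k)$.
Its first $p$ columns are constant. By Lemma~\ref{LemmaSlices}, the entries of the column of $s_i$ are
invariants of $\g$ with denominator $g_i$ and with numerators of degree at most $D_n$.
A form $\sum c_k\,d\xi_k$ annihilates $\mathfrak h$ if and only if $c=(c_k)$ lies in the kernel of $C$.
This kernel therefore has dimension $N_\g$.

By Cramer's rule, the kernel has a basis of vectors whose components are zero or minors of $C$, up to sign.
Such a component $c_k$ is an invariant of $\g$. It can be written with denominator $g_1\cdots g_q$ and with a
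numerator of degree at most $qD_n$. For each basis vector $c$, the function
\[
I_c=\sum_kc_k\xi_k=\sum_{i=1}^qc_{p+i}s_i+\sum_{i=1}^pc_i\ln f_i
\]
is an invariant of $\g$. Its rational term has degree at most $2qD_n\leqslant2nD_n$.
So both the $I_c$ and the $c_k$ have the form stated in the theorem. The identity
\[
\sum_kc_k\,d\xi_k=dI_c-\sum_k\xi_k\,dc_k
\]
shows that at a general point their differentials span the whole annihilator of $\mathfrak h$.
Hence $N_\g$ of these functions form a functional basis.
\end{proof}

\section{Concluding remarks}

The small degrees observed in explicit computations for nilpotent and solvable Lie algebras reflect a
general phenomenon. A basis of polynomially bounded degree exists for every such algebra, provided that
logarithms are allowed in the solvable case.

The proof does not supply a preferred cross-section for the method of moving frames.
It does make the direct method uniformly effective. For a nilpotent algebra it is enough to solve the
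linear equations for invariant polynomials of degree at most $D_n$. From the solutions that depend only on
$x_1,\dots,x_j$, one then selects a solution linear in $x_j$ whenever such a solution exists.

Two questions remain open. The first concerns the exact order of growth. By Theorem~\ref{ThmNilpotent}
and the second example of Section~\ref{SecExamples}, the optimal bound for nilpotent algebras lies between
$n/2$ and $\frac4{27}(n+2)^3$. The second concerns algebras with a nonzero Levi factor, whose invariants are
not treated here. Apart from the absence of characters, the arguments of Section~\ref{SecChow} and of
Lemmas~\ref{LemmaForms}--\ref{LemmaIndependent} use unipotence only through Lemma~\ref{LemmaSecant}.
It would be interesting to know for which other groups the generic orbits satisfy an estimate of that kind
with a polynomial constant.

\end{document}
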